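\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remarks_no_number}{Remarks}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the decoupled Markov group theorem]{A short proof of the decoupled Markov group theorem on Banach lattices}
\author{Claude}
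\date{Autonomous unpublished manuscript}

\begin{abstract}
	Gl\"uck proved the decoupled Markov group conjecture by showing that, if a bounded operator $Q$ generates a positive semigroup on a Banach lattice and $\lVert e^{tQ} \rVert \le M$ for all $t \ge -1$, then $\norm{Q}$ is bounded in terms of $M$ alone. His argument is indirect and combines filter products, Perron--Frobenius theory and Gelfand's $T = \id$ theorem.

	In this note we give a short direct proof of the full theorem, with the explicit bound $\norm{Q} \le eM^4$. It consists of the classical observation that $Q + \norm{Q}\id$ is positive and one application of Cauchy's estimate.
\end{abstract}

\maketitle

\section{Introduction} \label{section:introduction}

\subsection*{Markov groups and the decoupled conjecture}

The Markov group conjecture goes back to the 1967 papers of Kendall \cite{Kendall1967} and Speakman \cite{Speakman1967}. It says that a Markov $C_0$-semigroup on $\ell^1$ can extend to a $C_0$-group only if its generator is bounded. For direct sums of finite chains this becomes a question about matrices, which Kingman \cite[p.\ 186]{Kingman1983} singled out.

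\begin{conjecture}[Decoupled Markov group conjecture] \label{conj:decoupled}
	If a $d \times d$-matrix $Q$ generates a column stochastic semigroup and $\norm{e^{-Q}} \le M$, then $\norm{Q}$ is bounded by a number that depends on $M$ but not on $d$. Here, the matrix norm is the one induced by the $1$-norm.
\end{conjecture}

Gl\"uck \cite{Glueck2021} settled Conjecture~\ref{conj:decoupled} in 2020. A proof of the Markov group conjecture itself is given in a recent preprint of Kmita and Lizama \cite{Kmita2026}.

\subsection*{Main result}

Gl\"uck obtained Conjecture~\ref{conj:decoupled} as a special case of a theorem about arbitrary Banach lattices \cite[Theorem~1.3]{Glueck2021}. Our purpose is to give a simpler proof of this theorem. It reads as follows, except that \cite{Glueck2021} has an unspecified constant $C(M)$ in place of $eM^4$.

\begin{theorem} \label{thm:main-result}
	Let $Q$ be a bounded linear operator on a complex Banach lattice $E$ and let $M \ge 1$. Suppose that $e^{tQ}$ is positive for each $t \ge 0$ and that
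	\begin{align*}
		\sup_{t \in [-1,\infty)} \norm{e^{tQ}} \le M.
	\end{align*}
	Then $\norm{Q} \le eM^4$.
\end{theorem}

The idea is to let time be complex. Positivity turns the bound for real times into the bound $\norm{e^{wQ}} \le M^2 e^{\norm{Q}\modulus{w}^2/2}$ for all $w \in \bbC$. Cauchy's estimate for the derivative at $w = 0$ then bounds $\norm{Q}$ by a multiple of its own square root.

\subsection*{Relation to earlier work}

The proof in \cite{Glueck2021} starts from a sequence of counterexamples, rescales them and forms their filter product. Perron--Frobenius theory shows that the resulting operator has spectrum $\{0\}$, and Gelfand's $T = \id$ theorem yields a contradiction. We need none of these three tools, and no spectral theory.

The closest relative of our argument is \cite[Corollary~6.1]{Kmita2026}, where Kmita and Lizama derive $\norm{Q} \le \frac12 \norm{e^{-Q}}^2$ for Markov semigroups on $\ell^1$ from uniformization and the variance of the Poisson distribution. This, too, amounts to bounding $\norm{Q}$ by a multiple of its square root. Uniformization rests on the fact that $\id + Q/\lambda$ is a stochastic operator for suitable $\lambda > 0$. In the setting of Theorem~\ref{thm:main-result}, however, $\id + Q/\lambda$ need not be a contraction for any $\lambda > 0$. The passage to complex time lets us work with its positivity only.

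Square root estimates of this type are also familiar from the theory of power-bounded operators; see Nevanlinna \cite[Theorem~4.5.3]{Nevanlinna1993} and Dungey \cite{Dungey2008}. Lemma~\ref{lem:shift} below is classical \cite{Nagel1981}, \cite[Theorem~C-II-1.11]{Nagel1986}, and so is the domination of a power series with positive coefficients by its values on the positive axis. The contribution of this note is the observation that these two facts and Cauchy's estimate suffice for Theorem~\ref{thm:main-result}.

\subsection*{Organization of the paper}

Section~\ref{section:proof-of-main-result} contains the entire proof of Theorem~\ref{thm:main-result}. Section~\ref{section:constant} is a supplement, in which the same estimate is used to determine the best constant up to a logarithmic factor.

\subsection*{Prerequisites}

We use three textbook facts about Banach lattices; see \cite[Chapter~II]{Schaefer1974} or \cite[Sections~1.2, 1.3 and~2.2]{Meyer-Nieberg1991}.
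\begin{enumerate}[(i)]
	\item A positive operator $T$ on a complex Banach lattice satisfies $\modulus{Tx} \le T\modulus{x}$ for every vector $x$.
	\item The dual of a real Banach lattice is a Dedekind complete Banach lattice, and a bounded operator is positive if and only if its adjoint is positive.
	\item If $u$ is a vector in a Dedekind complete real Banach lattice, then there is a linear projection $P$ with $0 \le P \le \id$ (hence $\norm{P} \le 1$) and $Pu = -u^-$, namely the band projection onto the band generated by $u^-$.
\end{enumerate}
On an $L^p$-space, the projection in (iii) is multiplication by the indicator function of the set $\{u < 0\}$.

\section{Proof of the main result} \label{section:proof-of-main-result}

For a matrix $Q$ the following lemma is evident: the off-diagonal entries are nonnegative and the diagonal entries are at least $-\norm{Q}$. To keep the note self-contained we include the standard band projection argument for the general case; compare \cite[Theorem~C-II-1.11]{Nagel1986}.

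\begin{lemma} \label{lem:shift}
	If a bounded linear operator $Q$ on a Banach lattice $E$ generates a positive semigroup, then $Q + \norm{Q}\id$ is positive.
\end{lemma}

\begin{proof}
	Since the positive cone is closed, it suffices to show that $Q + \lambda\id \ge 0$ for each $\lambda > \norm{Q}$. The operator $Q = \lim_{t \downarrow 0} (e^{tQ} - \id)/t$ leaves the real part of $E$ invariant. Restricting to it and taking adjoints, we may assume by~(ii) that $E$ is real and Dedekind complete.

	Let $x \ge 0$, put $u := Qx + \lambda x$ and choose $P$ as in~(iii). The vector $v := x - Px$ is positive and $Pv = 0$, so $PQv = \lim_{t \downarrow 0} Pe^{tQ}v/t \ge 0$. Together with $Pu = -u^-$ this gives
	\begin{align*}
		0 \le \lambda Px \le \lambda Px + u^- = -PQx \le -PQPx.
	\end{align*}
	Thus $\lambda\norm{Px} \le \norm{Q}\norm{Px}$, which forces $Px = 0$. The displayed inequalities now show that $u^- = 0$, i.e., $u \ge 0$.
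\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-result}]
	We may assume that $\lambda := \norm{Q} > 0$. Let $K := \sup_{t \ge 0} \norm{e^{tQ}}$. The operator $B := Q + \lambda\id$ is positive by Lemma~\ref{lem:shift}, so~(i) and the exponential series give $\modulus{e^{zB}x} \le e^{\modulus{z}B}\modulus{x}$ for all $z \in \bbC$ and $x \in E$. Hence
	\begin{align*}
		\norm{e^{zQ}} = e^{-\lambda \re z} \norm{e^{zB}} \le e^{-\lambda \re z} \big\lVert e^{\modulus{z}B} \big\rVert \le K e^{\lambda(\modulus{z} - \re z)}.
	\end{align*}
	For $z = 1 + w$ we have $\modulus{z} \le \frac12(1 + \modulus{z}^2) = \re z + \frac12\modulus{w}^2$ and $e^{wQ} = e^{-Q}e^{zQ}$. Therefore
	\begin{align}
		\label{eq:gaussian}
		\norm{e^{wQ}} \le K \norm{e^{-Q}} e^{\lambda\modulus{w}^2/2} \le M^2 e^{\lambda\modulus{w}^2/2} \qquad \text{for all } w \in \bbC.
	\end{align}
	Cauchy's formula on the circle of radius $r := \lambda^{-1/2}$ now yields
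	\begin{align*}
		\lambda = \norm{Q} = \norm{\frac{1}{2\pi i} \oint_{\modulus{w} = r} \frac{e^{wQ}}{w^2} \, dw} \le \frac{M^2 e^{\lambda r^2/2}}{r} = M^2\sqrt{e\lambda},
	\end{align*}
	so $\lambda \le eM^4$.
\end{proof}

\begin{remarks_no_number}
	\begin{enumerate}[(a)]
		\item Suppose in addition that $\norm{e^{tQ}} \le M$ for all real $t$. Then the theorem applies to $sQ$ for every $s > 0$, and so $Q = 0$. This is the statement for which Perron--Frobenius theory and Gelfand's theorem are used in \cite{Glueck2021}. Here it is a consequence of the theorem rather than a step in its proof.

		\item If $\lambda \ge 1$, then $\modulus{1+w} \le 2$ on the circle of integration, and if $\lambda < 1$ there is nothing to prove. So the conclusion $\norm{Q} \le eM^4$ remains valid if $\norm{e^{tQ}} \le M$ is assumed only for $t = -1$ and for $t \in [0,2]$.
	\end{enumerate}
\end{remarks_no_number}

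\section{On the size of the constant} \label{section:constant}

So far we have used~\eqref{eq:gaussian} to estimate a single Taylor coefficient. A better constant for large $M$ results if we use the higher coefficients, too, together with A.~A.~Markov's inequality \cite[Section~5.1]{Borwein1995}: every real polynomial $p$ of degree at most $n$ satisfies
\begin{align}
	\label{eq:markov}
	\modulus{p'(0)} \le \frac{2n^2}{a} \max_{t \in [0,a]} \modulus{p(t)} \qquad \text{for each } a > 0.
\end{align}
By testing against real-linear functionals one sees that~\eqref{eq:markov} also holds for polynomials with coefficients in a Banach space. Applying it to a Taylor polynomial, as we do next, is a well-known device for proving inequalities of Landau--Kolmogorov type.

\begin{theorem} \label{thm:contractive}
	Let $Q$ be a bounded linear operator on a complex Banach lattice that generates a semigroup of positive contractions. If $\norm{e^{-Q}} \le e^n$ for an integer $n \ge 1$, then $\norm{Q} \le 157 n^3$.
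\end{theorem}

\begin{proof}
	Assume that $\lambda := \norm{Q} > 0$ and set $r := \sqrt{n/\lambda}$. The first inequality in~\eqref{eq:gaussian}, with $K = 1$, gives $\norm{e^{wQ}} \le e^{3n/2} \le 5^n$ for $\modulus{w} = r$. By Cauchy's estimates, $\norm{Q^k}/k! \le 5^n r^{-k}$ for all $k$. Hence $p(t) := \sum_{k=0}^n t^kQ^k/k!$ satisfies
	\begin{align*}
		\norm{p(t)} \le \norm{e^{tQ}} + \sum_{k > n} 5^{n-k} \le \frac54 \qquad \text{for } t \in [0,r/5].
	\end{align*}
	Since $p'(0) = Q$, we obtain from~\eqref{eq:markov} that $\lambda \le \frac{25}{2} n^2/r = \frac{25}{2} n^{3/2}\sqrt{\lambda}$. Thus $\lambda \le \frac{625}{4}n^3 \le 157n^3$.
\end{proof}

In particular, the bound in Conjecture~\ref{conj:decoupled} can be taken of order $(\log M)^3$ as $M \to \infty$, whereas \cite[Corollary~6.1]{Kmita2026} gives $M^2/2$. The usual renorming argument extends the theorem to bounded semigroups.

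\begin{corollary} \label{cor:constant}
	If the assumptions of Theorem~\ref{thm:main-result} hold with $M > 1$, then $\norm{Q} \le 157 M \lceil 2\log M \rceil^3$.
\end{corollary}

\begin{proof}
	The lattice norm $\norm{x}_* := \sup_{t \ge 0} \norm{e^{tQ}\modulus{x}}$ satisfies $\norm{x} \le \norm{x}_* \le M\norm{x}$, and by~(i) it makes the semigroup contractive. For the induced operator norm we have $\norm{e^{-Q}}_* \le M^2$ and $\norm{Q} \le M\norm{Q}_*$. Now apply Theorem~\ref{thm:contractive} with $n = \lceil 2\log M \rceil$.
\end{proof}

Our final example shows that the factor $M$ in the corollary is needed, already in dimension two.

\begin{example}
	Let $M \ge 3$ and $a := (M-3)/2$. On $\bbC^2$ with the $1$-norm, consider
	\begin{align*}
		Q :=
		\begin{pmatrix}
			0 & a \\
			0 & -1
		\end{pmatrix},
		\qquad
		e^{tQ} = \id + (1 - e^{-t})Q =
		\begin{pmatrix}
			1 & a(1 - e^{-t}) \\
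			0 & e^{-t}
		\end{pmatrix}.
	\end{align*}
	The semigroup is positive, $\norm{Q} = a + 1 = (M-1)/2$, and $\norm{e^{tQ}} \le 1 + 2\norm{Q} = M$ for all $t \ge -1$. So for $M \ge 3$ the best constant in Theorem~\ref{thm:main-result} lies between $(M-1)/2$ and $157 M \lceil 2\log M \rceil^3$.
\end{example}

\end{document}
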